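\documentclass[reqno]{amsart}

\usepackage{amsfonts,amssymb}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\newword}[1]{\textsl{#1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[All rational points in one orbit]{All rational points of a simplex in one uniformly distributed orbit}
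\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge2$. We construct a bijection $F$ of the $n$-dimensional unit simplex that has finitely many pieces, acts on each of them by a matrix in $\GL_{n+1}(\Zbb)$, and preserves the Lebesgue measure. Every orbit of $F$ is uniformly distributed in both time directions, so that $F$ is minimal and uniquely ergodic, and the rational points form a single orbit. The same holds for every lattice polytope of dimension $n\ge2$, and fails for the unit interval. The map is obtained by joining the periodic orbits of a compact group extension of a section of the horocycle flow. As a consequence, the orbits of $\GL_d(\Zbb)$ on $\Zbb^d$ are the orbits of one piecewise-unimodular bijection with finitely many pieces when $d\ge3$, but not when $d=2$.
\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 11K31; 11B57; 37A17; 37A44}

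\maketitle

\section{Introduction}

Our aim is to find one map, given by finitely many integer matrices, that runs through all rational points of a simplex, and all of whose orbits are uniformly distributed with respect to the Lebesgue measure.

The model for such an enumeration is Newman's map $x\mapsto1/(2\lfloor x\rfloor+1-x)$~\cite{newman}, whose iterates list the nonnegative rationals in the order of Calkin and Wilf~\cite{calkinwilf}. Through the Minkowski question mark function it is closely related to the adding machine~\cite{bonannoisola}, \cite{iommiponce}. Panti~\cite{panti10} extended this picture to the unit simplex
$$
\Gamma=\{(x_1,\ldots,x_n)\in\Rbb^n:0\le x_n\le\cdots\le x_1\le1\},
$$
on which he defined two bijections. The first one, the Kakutani-von Neumann map $K$, has all of its orbits uniformly distributed with respect to the Lebesgue measure, but it enumerates only the dyadic points. The second one, $E$, is the conjugate of $K$ by the $n$-dimensional Minkowski function of~\cite{panti08}. It is piecewise-fractional with integer coefficients and enumerates all rational points, but its orbits are distributed according to a singular measure. Both maps, like Newman's, have infinitely many pieces.

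At first sight the good properties of $K$ and $E$ exclude each other. A matrix in $\GL_{n+1}(\Zbb)$ that preserves the volume on an open subset of $\Rbb^n$ acts affinely, and therefore does not change the denominator of any rational point. So the denominators can change only on a set of measure zero, to which the orbit of a rational point must keep returning. We will prove that for every $n\ge2$ this can be arranged, and with finitely many pieces; the precise statement is Theorem~\ref{main}. On the unit interval finitely many pieces never suffice, even if no distribution property is required.

We replace the adding machine by the horocycle flow on the space of planar lattices. Athreya and Cheung~\cite{athreyacheung} showed that the map introduced by Boca, Cobeli and Zaharescu~\cite{bcz} to study Farey fractions is a first-return map of this flow; another section, related to the Stern-Brocot tree, is studied in~\cite{bdi}. We use a slow variant of the former, namely the depth-first walk around a truncated Stern-Brocot tree. It has finitely many pieces, and by a theorem of Dani and Smillie~\cite{danismillie} each of its orbits is either periodic or uniformly distributed. We supply the remaining $n-2$ coordinates by an ergodic skew product in which the periodic orbits stay periodic. These orbits fill a null set, which contains all rational points. We then join them to one another, and to the nonperiodic orbits, by four linear rules. Each irrational cycle ends up as a finite detour in a uniformly distributed orbit, while the rational cycles merge into a single orbit. Finally we transfer the resulting map to $\Gamma$.

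We make no claim that our map is isomorphic to the adding machine, and we give no bound for the number of its pieces or for the discrepancy of its orbits. Like $K$ and $E$ it is discontinuous, as it must be by the Brouwer fixed point theorem.

\section{Preliminaries}

Fix $n\ge2$. A \newword{polyhedral set} is a bounded subset of $\Rbb^n$ which is a finite Boolean combination of half-spaces with rational coefficients. We give the same name to a finite disjoint union of such sets, and we write $\vol$ for the $n$-dimensional volume. A sequence in a polyhedral set $Z$ is \newword{uniformly distributed} if it visits every polyhedral $A\subseteq Z$ with frequency $\vol(A)/\vol(Z)$; this is equivalent to the usual definition via continuous functions. A two-sided orbit is called uniformly distributed if its forward and backward halves both are. The \newword{denominator} of $x\in\Qbb^n$ is the least $q\ge1$ with $qx\in\Zbb^n$.

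\begin{definition}
A map $x\mapsto x'$, defined on a subset of $\Rbb^n$, is \newword{unimodular} if some matrix in $\GL_{n+1}(\Zbb)$ sends every $(x,1)^{tr}$ to a positive multiple of $(x',1)^{tr}$. A map between polyhedral sets is \newword{admissible} if its domain can be partitioned into finitely many polyhedral pieces, in such a way that the map is unimodular on every piece, and is moreover affine on every piece of positive volume.
\end{definition}

Compositions of admissible maps, and inverses of admissible bijections, are admissible. An admissible bijection preserves the volume. A point is rational iff its image under an admissible map is rational. Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge2$, and let $P\subset\Rbb^n$ be an $n$-dimensional convex polytope with vertices in $\Zbb^n$, for example $P=\Gamma$. There exists an admissible bijection $F:P\to P$ such that:
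\begin{itemize}
\item[(i)] every $F$-orbit is uniformly distributed;
\item[(ii)] the rational points of $P$ form a single $F$-orbit.
\end{itemize}
\end{theorem}

By (i) every orbit is dense and, by dominated convergence, the normalized Lebesgue measure is the only $F$-invariant Borel probability. By (i) and (ii), if $p\in P$ is rational then $p,Fp,F^{-1}p,F^2p,F^{-2}p,\ldots$ is a uniformly distributed list of all rational points of $P$, each occurring once.

The proof will be completed in Section~\ref{polytopes}. We record here two elementary tools.

\begin{lemma}\label{tower}
Let $H:Z\to Z$ be an admissible bijection, and let $\pi:Z'\to Z$ be an admissible surjection with pieces $Z'_1,\ldots,Z'_m$. There is an admissible bijection $H'$ of $Z'$ whose orbits are obtained from the $H$-orbits by replacing each point with its $\pi$-fiber, listed in the order of the pieces. If all $H$-orbits are uniformly distributed, so are all $H'$-orbits. If the rational points of $Z$ form one orbit, so do those of $Z'$.
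\end{lemma}
\begin{proof}
The restriction $\pi_j$ of $\pi$ to $Z'_j$ is injective, so each fiber has at most one point in each piece. Let $H'x$ be the point following $x$ in its fiber or, if $x$ is the last one, the first point in the fiber over $H\pi x$. This is a bijection with the stated orbits. It is admissible, because $Z'$ splits into finitely many polyhedral sets on which $H'$ has the form $\pi_l^{-1}\pi_j$ or $\pi_l^{-1}H\pi_j$. Let $A\subseteq Z'$ be polyhedral. Over $N$ steps of a uniformly distributed $H$-orbit, the number of visits of the corresponding $H'$-orbit to $A$ is
$$
\sum_j\frac{\vol(\pi(A\cap Z'_j))}{\vol(Z)}N+o(N)=\frac{\vol(A)}{\vol(Z)}N+o(N).
$$
Comparison with the case $A=Z'$ gives the uniform distribution. The last statement is clear.
\end{proof}

\begin{lemma}\label{cones}
Let $d\ge2$ and $q\ge1$. Let $C\subset\Rbb^d$ be a closed convex cone containing no line, and let $U$ be a nonempty open cone. Then some $\gamma\in\SL_d(\Zbb)$, congruent to the identity modulo $q$, maps $C\setminus\{0\}$ into $U$. In particular, every bounded subset of $\Rbb^n$ can be sent by a unimodular map into any nonempty open set.
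\end{lemma}
\begin{proof}
Choose an integer linear form $w$ which is positive on $C\setminus\{0\}$, and an integer vector $v\ne0$ with $w(v)=0$. For $L$ large, the map $y\mapsto y+Lq\,w(y)v$ sends $C\setminus\{0\}$ into an arbitrarily narrow cone around $v$. Now choose an integer vector $v'\in U$ not parallel to $v$, and an integer form $w'$ with $w'(v')=0$ and $w'(v)>0$, and repeat the operation with $v',w'$. For the last statement take $d=n+1$.
\end{proof}

\section{Walking around trees}\label{trees}

A \newword{node} is a pair $z=(a,b)$ of positive real numbers. Its \newword{left child} is $(a,a+b)$, and its \newword{right child} is $(a+b,b)$. A node with $a\ne b$ has exactly one parent; a node $(g,g)$ has none, and is a \newword{root}. Fix an integer $Q_0\ge2$, to be chosen in Section~\ref{polytopes}, let $\eta=1/Q_0$, and put
$$
\Delta=\{(a,b):a,b>0,\ a+b\le1\},\qquad
\Delta_\eta=\{(a,b)\in\Delta:\min(a,b)\le\eta\}.
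$$
Thus $\Delta=\Delta_{1/2}$. The set $\Delta_\eta$ is closed under taking parents, so it is a disjoint union of trees, in which every node has finitely many descendants.

Let $X=\Delta_\eta\times\{\dn,\up\}$, and let $m$ be the normalized Lebesgue measure on $X$. We call the elements of $X$ \newword{states}, and read $z\dn$ as ``entering $z$'' and $z\up$ as ``leaving $z$''. The depth-first walk $B:X\to X$ is defined as follows.
\begin{itemize}
\item $B(z\dn)=z'\dn$, where $z'$ is the leftmost child of $z$ belonging to $\Delta_\eta$. If there is no such child, then $B(z\dn)=z\up$.
\item $B(z\up)=z'\dn$ if $z$ is a left child whose right sibling $z'$ belongs to $\Delta_\eta$. Otherwise $B(z\up)=z''\up$ if $z$ has a parent $z''$, and $B(z\up)=z\dn$ if $z$ is a root.
\end{itemize}
The map $B$ is a bijection, conjugate to its inverse by the involution $(a,b)\dn\leftrightarrow(b,a)\up$. It has finitely many polygonal pieces, on which it acts by matrices in $\GL_2(\Zbb)$. The states over any one tree form one $B$-orbit. For example, for $\eta=1/2$ and after multiplying all coordinates by $4$, one of the orbits is the cycle
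\begin{gather*}
(1,1)\dn,\ (1,2)\dn,\ (1,3)\dn,\ (1,3)\up,\ (1,2)\up,\\
(2,1)\dn,\ (3,1)\dn,\ (3,1)\up,\ (2,1)\up,\ (1,1)\up.
\end{gather*}

If $a/b$ is rational, the tree of $(a,b)$ is finite. Its root is $(g,g)$, where $g=\gcd(a,b)$ is the positive generator of $\Zbb a+\Zbb b$, and its nodes are the points $(pg,qg)\in\Delta_\eta$ with $p,q$ coprime positive integers.

The other trees are described by lattices. Let $\Lcal$ be the space of lattices of covolume $1$ in $\Rbb^2$, let $\mu$ be its $\SL_2(\Rbb)$-invariant probability, and let $h_t(x,y)=(x,y-tx)$ be the horocycle flow. Call $\Lambda\in\Lcal$ \newword{generic} if it has no nonzero vertical vector. A \newword{frame} of $\Lambda$ is a basis $(u,u')$ of determinant $1$ whose vectors have positive abscissas $a,b$. Its node is $(a,b)$ and its \newword{mediant} is $u+u'$. The slopes $s^-,s,s^+$ of the vectors $u$, $u+u'$, $u'$ satisfy
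\begin{equation}\label{slopes}
s-s^-=\frac1{a(a+b)},\qquad s^+-s=\frac1{b(a+b)}.
\end{equation}
More generally, the slopes of two distinct primitive vectors with positive abscissas $x,x'$ differ by at least $1/(xx')$. In a generic lattice a frame is determined by its node, and every primitive vector with positive abscissa is the mediant of exactly one frame. We write $\Lambda(z)$ for the lattice with frame
$$
u=\Bigl(a,\frac{-1}{a+b}\Bigr),\qquad u'=\Bigl(b,\frac1{a+b}\Bigr);
$$
it is generic iff $a/b$ is irrational.

\begin{lemma}\label{model}
Let $\Lambda$ be generic. The nodes in $\Delta_\eta$ of the frames of $\Lambda$ form one tree. Assign to the states $z\dn$ and $z\up$ over this tree the \newword{times} $s^-$ and $s^+$, respectively. Then along the $B$-orbit the time is nondecreasing, and goes from $-\infty$ to $+\infty$.
\end{lemma}
\begin{proof}
The children of the node of $(u,u')$ are the nodes of $(u,u+u')$ and $(u+u',u')$; the monotonicity follows. Start with a frame whose node is in $\Delta$, and take parents repeatedly. The process never stops, and both vectors are replaced infinitely often. Since the slopes of the primitive vectors with abscissa in $(0,1]$ are at least $1$ apart, we have $s^-\to-\infty$ and $s^+\to+\infty$. In particular $ab=1/(s^+-s^-)$ tends to $0$, so the nodes eventually lie in $\Delta_\eta$. Every primitive vector in the open cone spanned by a frame is the mediant of that frame or of a descendant. Hence any two frames have a common ancestor.
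\end{proof}

We need three known facts. First, Siegel's mean value formula implies that the lattices having a nonzero vector in a given set of area $\theta$ have measure at most $\theta$. Second, in the coordinates $(z,t)\mapsto h_{-t}\Lambda(z)$ the measure $\mu$ is $\kappa\,da\,db\,dt$, with $\kappa=6/\pi^2$; up to a piecewise-unimodular change of variables these are the coordinates of~\cite[Theorem~1.1]{athreyacheung}. Third, by~\cite{danismillie}, for every generic $\Lambda$ and every bounded continuous $f:\Lcal\to\Rbb$ we have
\begin{equation}\label{DS}
\lim_{T\to\infty}\frac1T\int_0^Tf(h_t\Lambda)\,dt=\int_\Lcal f\,d\mu.
\end{equation}

\begin{proposition}\label{base}
Every infinite $B$-orbit is uniformly distributed in $X$. As $g\to0$, the finite orbit through $(g,g)\dn$ has length of order $g^{-2}$, and the uniform probability on it tends to $m$.
\end{proposition}
\begin{proof}
The second statement is the classical equidistribution of the pairs of coprime integers. For the first, by symmetry it is enough to treat forward orbits. We may also assume $\eta=1/2$, because the walk over $\Delta_\eta$ is a first-return map of the walk over $\Delta$. Let the orbit correspond to the generic lattice $\Lambda$.

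Let $A\subseteq\Delta$ be polygonal, and let $\Lcal_A$ be the set of lattices that have a frame with node in $A$ and $0<s\le1$. Such a frame is unique, so $\mu(\Lcal_A)=\kappa\area(A)$. A lattice on the boundary of $\Lcal_A$ is not generic, or has a nonzero vector on the boundary of the triangle $0\le y\le x\le1$, or has a frame with node on the boundary of $A$. So this boundary is $\mu$-null, and~\eqref{DS} holds for the indicator function of $\Lcal_A$. As $h_t$ lowers all slopes by $t$, we obtain
\begin{equation}\label{count}
\sharp\{\text{frames of $\Lambda$ with node in $A$ and $0<s\le T$}\}=\kappa\area(A)\,T+o(T).
\end{equation}

Let $O(T)$ be the set of states with time in $(0,T]$, and fix $\theta>0$. By~\eqref{slopes}, the time of a state $(a,b)\dn$ with $a\ge\theta$, or of a state $(a,b)\up$ with $b\ge\theta$, differs from $s$ by at most $\theta^{-2}$. These states are therefore counted by~\eqref{count}.

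The time of any other state in $O(T)$ is the slope $t_v\in(0,T]$ of a primitive vector $v$ with abscissa $0<x_v<\theta$. Each such $v$ is the first vector of at most $1/x_v$ frames with node in $\Delta$, and the second vector of at most $1/x_v$. The intervals $(t_v-1/x_v,t_v]$ are pairwise disjoint, and for $t$ in one of them $h_t\Lambda$ has a nonzero vector in $[0,\theta]\times[0,1]$. The lattices with this property form a closed set of measure at most $\theta$. Hence~\eqref{DS} gives $\sum_v1/x_v\le\theta T+o(T)$, and there are at most $2\theta T+o(T)$ of these other states.

Letting $\theta\to0$, we see that $O(T)$ has $\kappa\area(A)T+o(T)$ elements in each of $A\times\{\dn\}$ and $A\times\{\up\}$. Up to a bounded number of states, every initial segment of the forward orbit lies between $O(T-1)$ and $O(T)$ for some $T$. The statement follows.
\end{proof}

\section{A skew product}\label{skew}

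Let $k=n-2$ and $G=(\Rbb/\Zbb)^k\times\Zbb/2\Zbb$. We write the elements of $G$ as $(c,e)$, with $c\in[0,1)^k$ and $e\in\{0,1\}$, so that $Y=X\times G$ is an $n$-dimensional polyhedral set. The factor $\Zbb/2\Zbb$ will serve to make the rational orbit uniformly distributed backwards as well as forwards.

Choose rational \newword{thresholds} $0<\alpha_0<\alpha'_0<\alpha_1<\alpha'_1<\cdots<\alpha_k<\alpha'_k<\eta$, and let
$$
A_i=\{(a,b):\alpha_i<a+b\le\alpha'_i,\ a\le2b,\ b\le2a,\ a\ne b\}.
$$
For every node $z=(a,b)$ put
$$
\varphi(z)=\bigl((a-b)\one_{A_1}(z),\ldots,(a-b)\one_{A_k}(z),\ \one_{A_0}(z)\bigr)\in G,
$$
and define an admissible bijection $S:Y\to Y$ by
$$
S(z\dn,\xi)=(B(z\dn),\xi),\qquad S(z\up,\xi)=(B(z\up),\xi+\varphi(z)).
$$
A finite tree is invariant under $(a,b)\mapsto(b,a)$. Since $\varphi(b,a)=-\varphi(a,b)$, and $\varphi$ vanishes at the root, the sum of $\varphi$ over the tree is $0$. Hence every finite $B$-orbit lifts to finite $S$-orbits of the same length, which we call \newword{cycles}.

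The next proof compares a lattice with a slightly rescaled copy of itself. The same self-similarity is the basis of the proof by Cheung and Quas~\cite{cheungquas} that the map of Boca, Cobeli and Zaharescu is weakly mixing.

\begin{theorem}\label{ergodic}
The map $S$ is ergodic for the normalized volume on $Y$.
\end{theorem}
\begin{proof}
By Proposition~\ref{base}, $B$ is ergodic. Suppose that $S$ is not. By Fourier expansion along $G$, there are a nontrivial character $\chi$ of $G$ and a measurable function $f$ of modulus $1$ on $X$ such that, almost everywhere, $f(B(z\dn))=f(z\dn)$ and $f(B(z\up))=f(z\up)\chi(\varphi(z))$. For generic $\Lambda$, let $\tilde f(\Lambda)$ be the value of $f$ at the first state of positive time in the orbit of Lemma~\ref{model}. Then for $T>0$ and almost every $\Lambda$
$$
\tilde f(h_T\Lambda)=\tilde f(\Lambda)\,\chi\Bigl(\sum_{0<s^+\le T}\varphi(z)\Bigr),
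$$
the sum being over the frames of $\Lambda$.

For small $\delta>0$ let $d_\delta(x,y)=(x/(1+\delta),(1+\delta)y)$. This map divides nodes by $1+\delta$, multiplies slopes by $(1+\delta)^2$, and satisfies $d_\delta h_T=h_{(1+\delta)^2T}\,d_\delta$. Put
$$
f_\delta=(\tilde f\circ d_\delta)/\tilde f,\qquad
\psi(z)=\varphi\bigl(z/(1+\delta)\bigr)-\varphi(z),\qquad
\Psi_T(\Lambda)=\sum_{0<s^+\le T}\psi(z).
$$
Then $\chi(\Psi_T(\Lambda))=f_\delta(h_T\Lambda)/f_\delta(\Lambda)$. Since $\SL_2(\Rbb)$ acts continuously on $L_1(\Lcal)$, we have $f_\delta\to1$ in $L_1$ as $\delta\to0$. Therefore
\begin{equation}\label{rigid}
\lim_{\delta\to0}\ \sup_{T>0}\int_\Lcal\abs{\chi(\Psi_T)-1}\,d\mu=0.
\end{equation}

We will contradict~\eqref{rigid} with $T=\tau/\delta$, where $\tau>0$ is a small constant. Below, $C$ is a large constant independent of $\tau$ and $\delta$. Call a frame \newword{critical} if $\alpha<a+b\le(1+\delta)\alpha$ for some threshold $\alpha$. A frame which is not critical has $\abs{\chi(\psi(z))-1}\le C\delta$. Every frame with $\psi(z)\ne0$ has $a+b\le1$ and $a,b\ge\alpha_0/3$, and hence $0<s^+-s\le C$. In particular, $\Psi_T$ has at most $T+C+1$ nonzero terms.

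Write $r=a+b$ and $\beta=b/r$, so that $da\,db=r\,dr\,d\beta$. Choose $i$ such that $\chi$ is nontrivial on the factor of $G$ associated to $A_i$. If $\alpha_i<r\le(1+\delta)\alpha_i$ and $1/3<\beta<1/2$, then $\psi(z)=-\varphi(z)$. So $\chi(\psi(z))$ equals $-1$ if $i=0$, and otherwise equals $\exp(2\pi\sqrt{-1}\,l\,r(1-2\beta))$ for a fixed integer $l\ne0$. Thus there are an interval $I\subset(1/3,1/2)$ and an $\varepsilon>0$ such that, for all small $\delta$,
$$
\abs{\chi(\psi(z))-1}\ge2\varepsilon\quad\text{on}\quad
D=\{z:\alpha_i<r\le(1+\delta)\alpha_i,\ \beta\in I\}.
$$

Let $D'$ be the set of those $z\in D$ for which $\Lambda(z)$ is generic, and its defining frame $(u,u')$ is its only critical frame with $\abs s\le2T$. The mediant of any other such frame has the form $l(u+u')+ju'$, with $l,j\in\Zbb$ and $j\ne0$. It has abscissa $r(l+j\beta)\le1$ and ordinate $j/r$, whence $\abs j\le2T$. Fix $r$ and $j$. Since $\beta\mapsto j\beta$ preserves the Lebesgue measure modulo $1$, the set of $\beta\in(0,1)$ for which some $r(l+j\beta)$ lies in a critical range has measure at most $C\delta$. Summing over $j$, for each $r$ we lose a set of $\beta$ of measure at most $4C\tau$. For $\tau$ small this is less than half the length of $I$, and then $\area(D')\ge\area(D)/2\ge\delta/C$.

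Consider the lattices $h_{-t}\Lambda(z)$, with $z\in D'$ and $0<t\le T-C$. By the definition of $D'$ they are pairwise distinct, so they form a set of measure $\kappa(T-C)\area(D')$, which is at least $\kappa\tau/(2C)$ for small $\delta$. For each of them exactly one nonzero term of $\Psi_T$ comes from a critical frame, and its node is in $D$. Hence
$$
\abs{\chi(\Psi_T)-1}\ge2\varepsilon-C\delta(T+C+1)\ge\varepsilon,
$$
provided that first $\tau$, and then $\delta$, are small enough. This contradicts~\eqref{rigid}.
\end{proof}

\begin{corollary}\label{equi}
Every infinite $S$-orbit is uniformly distributed in $Y$. The uniform probabilities on the cycles lying over the tree with root $(g,g)$ tend to the normalized volume as $g\to0$, uniformly in the choice of the cycle.
\end{corollary}
\begin{proof}
We use an argument going back to Furstenberg~\cite{furstenberg}. Take a sequence of longer and longer initial segments of a half-orbit, or a sequence of cycles with $g\to0$. Let $\nu$ be a limit point of the corresponding uniform probabilities on the compact space $\overline X\times G$. By Proposition~\ref{base}, $\nu$ projects to $m$. The discontinuities of $S$ lie over finitely many segments, so they form a $\nu$-null set, and $\nu$ is $S$-invariant. The translates of $\nu$ by the elements of $G$ are invariant too, and their average is the normalized volume. Since the latter is ergodic, it coincides with almost every translate, and hence with $\nu$.
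\end{proof}

\section{Joining cycles}\label{joining}

Exchanging the successors of two points in different cycles of a permutation merges the two cycles. This device is familiar from the construction of de Bruijn sequences~\cite{fredricksen}. We apply it to all cycles of $S$ at once.

From now on we use homogeneous coordinates: for $Q>0$, the symbol $((a,b)\dn,c,e;Q)$ stands for the point $((a/Q,b/Q)\dn,c/Q,e)$ of $Y$. Every cycle contains exactly one point of the form $((g,g)\dn,c,e;Q)$. We call it the \newword{base point} of the cycle, and abbreviate it to $[g,c,e;Q]$. The set $R$ of base points is polyhedral of dimension $n-1$, and is defined by $0<g\le\eta Q$ and $0\le c_i<Q$. We define $\sigma:R\to Y$ at $r=[g,c,e;Q]$ by four rules.
\begin{itemize}
\item[(a)] If some $c_i\ge g$, take the first such $i$, and let $c'$ be $c$ with $c_i$ replaced by $c_i-g$. Then $\sigma(r)=((g,Q)\dn,c',e;Q+g)$.
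\item[(b)] If all $c_i<g$ and $c\ne0$, take the first $i$ with $c_i>0$, and let $c'$ be $c$ with $c_i$ replaced by $g$. Then $\sigma(r)=((c_i,Q)\dn,c',e;Q+c_i)$.
\item[(c)] If $c=0$ and $e=1$, then $\sigma(r)=[g,0,0;Q]$.
\item[(d)] If $c=0$ and $e=0$, then $\sigma(r)=((g,Q)\dn,0,0;Q+g)$.
\end{itemize}
For $n=2$ only (c) and (d) occur. Each rule is a linear bijection between the integer points of two rational hyperplanes in $\Rbb^{n+1}$, and thus extends to a matrix in $\GL_{n+1}(\Zbb)$. Hence $\sigma$ is admissible.

We say that the cycle with base point $r$ \newword{hangs from} the $S$-orbit containing $\sigma(r)$. A cycle is \newword{below} an orbit $O$ if it is connected to $O$ by a finite chain of cycles, each hanging from the next. Since $S$ and $\sigma$ act by integer invertible matrices, a choice of homogeneous coordinates at one point of a chain determines them along the whole chain. The finitely generated subgroup $M$ of $\Rbb$ spanned by the coordinates $a,b,c_1,\ldots,c_k,Q$ is then the same at all of its points.

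Suppose that $Q/g$ is an integer, and that rule (a) or (d) applies to $r$. Then $(g,Q)$ is reached from the root $(g,g)$ by taking left children only. No state $z\up$ is met on the way, and the $G$-coordinate does not change. Therefore, with $c'=0$ in case (d),
\begin{equation}\label{spine}
\text{the cycle of $[g,c,e;Q]$ hangs from the cycle of $[g,c',e;Q+g]$.}
\end{equation}
For each integer $Q\ge Q_0$, let $O_Q$ be the cycle of $[1,0,0;Q]$. By~\eqref{spine}, $O_Q$ hangs from $O_{Q+1}$.

\begin{lemma}\label{forest}
The following statements hold.
\begin{itemize}
\item[(i)] No cycle is below itself, and only finitely many cycles are below any given $S$-orbit.
\item[(ii)] Every cycle of rational points is below some $O_Q$.
\item[(iii)] Every other cycle is below an infinite $S$-orbit.
\end{itemize}
\end{lemma}
\begin{proof}
Consider a chain of cycles. A step of type (c) changes neither $g$ nor $Q$, and two such steps cannot be consecutive. At any other step $\sigma(r)$ has a node $(a,Q)$, and $a/Q$ is rational because $\sigma(r)$ lies in a cycle. The new values of $g$ and $Q$ are $\gcd(a,Q)$ and $Q+a$. So all values of $Q$ along the chain, and all values of $g$ produced by steps of type (a), (b) or (d), belong to the group $M\cap\Qbb Q$. This group is finitely generated of rank one, hence discrete.

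(i) Going down a chain, $Q$ does not increase, and it decreases at least at every second step. So there is no infinite descending chain. By K\"onig's lemma it remains to check that finitely many cycles hang from a given orbit. The map $\sigma$ is finite-to-one, which settles the case of a finite orbit. An infinite orbit contains no base point, so it can meet $\sigma(R)$ only at states $(a,b)\dn$ whose affine coordinates satisfy $a+b=1$. A generic lattice has at most one vector of abscissa $1$, so the orbit contains at most one such point.

(ii), (iii) Go up the chain starting from a given cycle, and suppose that it never reaches an infinite orbit. This is certainly so for a rational cycle. The value of $g$ never increases. It decreases at steps of type (b), and at those steps of type (a) or (d) for which $Q/g$ is not an integer. By discreteness $g$ is eventually constant. From then on (b) does not occur, and~\eqref{spine} applies to all steps of type (a) and (d). Each step of type (a) lowers $\sum c_i$ by $g$, so after a while $c=0$. After at most one step of type (c), only steps of type (d) occur. We have thus reached a base point $[g,0,0;Q]$ with $Q/g$ an integer, that is, the cycle $O_{Q/g}$. In particular, the starting cycle is rational.
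\end{proof}

Let $R'$ be a new copy of $R$, with $r'\in R'$ corresponding to $r\in R$, and let $Y^+=Y\sqcup R'$. Let $\pi:Y^+\to Y$ be the identity on $Y$ and send $r'$ to $\sigma(r)$. Order the pieces of $\pi$ by putting $Y$ first, the piece of rule (d) second, and then the others. Lemma~\ref{tower} gives an admissible bijection $S^+$ of $Y^+$, whose orbits are the $S$-orbits with each $r'$ inserted after $\sigma(r)$. Let $\omega$ be the involution of $Y^+$ that exchanges $r$ with $r'$ for all $r\in R$ and fixes all other points, and put
$$
H=S^+\omega.
$$

\begin{theorem}\label{core}
Every orbit of the admissible bijection $H:Y^+\to Y^+$ is uniformly distributed, and the rational points of $Y^+$ form a single orbit.
\end{theorem}
\begin{proof}
For a cycle $O$ with base point $r$, let the \newword{block} $W(O)$ consist of $O$, of the cycles below $O$, and of the points of $R'$ inserted in all of these. By Lemma~\ref{forest}(i) it is finite. After leaving $r'$, the map $H$ runs once through $W(O)$, ends this run at $r$, and then goes to $S^+r'$. This follows by induction on the size of the block. Indeed, $Hr'=S^+r$, and from there $H$ follows $S^+$ around $O$, making a detour through a smaller block at each point of $R'$; finally $Hr=S^+r'$.

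By Lemma~\ref{forest}(i) and (iii), the $H$-orbit of an irrational point is thus an infinite $S$-orbit in which finitely many points have been inserted. It is uniformly distributed by Corollary~\ref{equi}. By Lemma~\ref{forest}(ii), the set of rational points is the increasing union of the blocks $W_Q=W(O_Q)$, and hence is a single orbit. We must show that both halves of this orbit are uniformly distributed. We represent rational points by primitive integer vectors, so that $Q$ is their denominator.

We first show that $W_{Q+1}$ extends $W_Q$ by at least a constant times $Q^n$ points on each side. The block $W_{Q+1}$ is traversed in the following order:
\begin{itemize}
\item the block of $[1,0,1;Q+1]$, attached by rule (c);
\item the points of $O_{Q+1}$ over the states $(1,2)\dn,\ldots,(1,Q)\dn$;
\item the block $W_Q$, attached by rule (d);
\item all remaining points.
\end{itemize}
Here we have not listed the two points of $R'$ that introduce the two blocks. Let $Q$ be large, and consider the base points
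$$
\Bigl[1,c,e;Q+1-\sum_ic_i\Bigr],\qquad c_i\in\Zbb,\quad1\le c_i\le Q/(4n).
$$
For each $e$ their number has order $Q^k$, and their cycles have length of order $Q^2$. By~\eqref{spine}, rule (a) leads from each of them to $[1,0,e;Q+1]$. So the cycles with $e=1$ precede $W_Q$. If $k\ge1$, those with $e=0$ lie in blocks attached to $O_{Q+1}$ by rule (a), and follow $W_Q$. If $k=0$, then all but $Q-1$ points of $O_{Q+1}$ follow $W_Q$. As $k+2=n$, our claim is proved.

Now let $J$ be a segment of the orbit with one endpoint at $[1,0,0;Q_0]$ and the other in $W_{Q+1}\setminus W_Q$, on either side. By the above, $J$ has at least a constant times $Q^{n+1}$ points. It meets only cycles of denominator at most $Q+1$. There are $O(Q^n)$ of these, each of length $O(Q^2)$, and $J$ contains $O(Q^n)$ points of $R'$.

\smallskip
\noindent\emph{Claim.} After adding or removing $O(Q^n)$ points, $J$ is a union of cycles.

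\noindent\emph{Proof of Claim.} Blocks are segments of the orbit. Hence, if a cycle is only partly contained in $J$, its block contains an endpoint of $J$. These cycles form two chains, each of at most $2(Q+1)$ cycles. They have $O(Q^3)$ points in all, which proves the claim for $n\ge3$.

Let $n=2$. A base point $[g,e;q]$ now has $\gcd(g,q)=1$, so a step of type (d) leads to $g=1$. Thus any chain reaches one of the cycles $O_j$ within three steps. For $Q_0<j\le Q$, the order displayed above shows that $J$ contains either $O(j)$ points of $O_j$, or all but $O(j)$ of them. The cycles $O_{Q_0}$, $O_{Q+1}$, and the at most three others, have $O(Q^2)$ points in all. This proves the claim.
\smallskip

Fix $\theta>0$. A cycle whose root has affine coordinates $(g,g)$ with $g\ge\theta$ has length bounded in terms of $\theta$. These cycles therefore contribute $O_\theta(Q^n)$ points to $J$. Hence, up to a proportion of its points that tends to $0$ as $Q\to\infty$, the segment $J$ is a union of cycles with $g<\theta$. Since $\theta$ is arbitrary, the uniform distribution follows from Corollary~\ref{equi}.
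\end{proof}

\section{Passing to polytopes}\label{polytopes}

We now transfer $H$ to $P$ by Lemma~\ref{tower}. The main point is that, for small $\eta$, the thin set $Y^+$ can be cut into finitely many pieces that fit inside $P$.

We identify the torus $\Tbb^n=\Rbb^n/\Zbb^n$ with $[0,1)^n$, so that $\GL_n(\Zbb)$ acts on it by admissible bijections. Call an open polyhedral set $U\subset\Rbb^n$ \newword{rich} if its closure contains a point of denominator $q$ for every $q\ge1$. The interior of $P$ is rich: an edge of $P$ contains a segment $[p,p+v]$, with $p\in\Zbb^n$ and $v$ primitive, and $p+v/q$ has denominator $q$.

\begin{lemma}\label{rich}
The following statements hold.
\begin{itemize}
\item[(i)] The points of $\Tbb^n$ of a given denominator form one $\GL_n(\Zbb)$-orbit.
\item[(ii)] The points of $\Tbb^n$ whose $\GL_n(\Zbb)$-orbit misses a given nonempty open set are rational and finite in number.
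\item[(iii)] Every rich set contains any finite number of pairwise disjoint rich sets.
\end{itemize}
\end{lemma}
\begin{proof}
(i) A point of denominator $q$ can be moved to $(d,0,\ldots,0)/q$, with $\gcd(d,q)=1$. This equals $(d,q,0,\ldots,0)/q$ in $\Tbb^n$, which can be moved to $(1,0,\ldots,0)/q$.

(ii) A nonempty open set contains a segment $\{tv:t\in I\}$, with $v\in\Zbb^n$ primitive and $I$ an open interval. For every large $q$ the interval $I$ contains a reduced fraction with denominator $q$, so the segment contains a point of denominator $q$. By (i), this settles the rational points. If $x$ has an irrational coordinate, say $x_1$, then its orbit is dense. Indeed, by adding multiples of $x_1$ we can bring $x_2,\ldots,x_n$ near any prescribed values, with $x_2$ irrational, and then adjust $x_1$ by a multiple of $x_2$.

(iii) Let $U$ be rich. Take a segment in $U$ as in (ii), with points of all denominators $q\ge q_0$, and a rational hyperplane containing it. For each $q<q_0$ take $x_q\in\overline U$ of denominator $q$. It lies in the closure of an open convex subset of $U$; take a rational hyperplane through $x_q$ meeting this subset. Let $f$ be the product of the equations of the distinct hyperplanes so chosen. Every zero of $f$ in $U$ lies in the closure of both $U\cap\{f>0\}$ and $U\cap\{f<0\}$, so these two sets are rich. Now iterate.
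\end{proof}

By a \newword{flat} we mean the image in $\Tbb^n$ of a proper rational affine subspace of $\Rbb^n$. The next proof is an induction on the dimension by general position, similar in spirit to arguments used for the small boundary property in topological dynamics; compare~\cite{kerrszabo}.

\begin{lemma}\label{embed}
Let $Z$ be a finite union of flats, and let $U$ be rich. Then some open polyhedral neighborhood of $Z$ in $\Tbb^n$ has an admissible injection into $U$.
\end{lemma}
\begin{proof}
We argue by induction on $\dim Z$. By Lemma~\ref{rich}(iii), at each stage we may assume that $Z$ is a single flat.

Let $Z$ be a point $x$ of denominator $q$. By Lemma~\ref{rich}(i), we may assume that $x$ is represented by a point of $\overline U$. There is then a nonempty open cone $C$ such that $x+y\in U$ for all small $y\in C$. By Lemma~\ref{cones}, the $2^n$ closed orthants, with the origin removed, can be sent into pairwise disjoint open subcones of $C$ by matrices $\gamma$ congruent to the identity modulo $q$. The affine maps $x+y\mapsto x+\gamma y$ have integer coefficients. Together they inject a small punctured cube centered at $x$ into $U$. The point $x$ itself can be sent to any unused rational point.

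Let now $Z$ have direction $V$, with $0<\dim V<n$, and let $U_1,U_2,U_3\subset U$ be disjoint rich sets. We also write $U_2$ for its image in $\Tbb^n$. By Lemma~\ref{rich}(ii) and the case of dimension $0$, the set of points whose orbit misses $U_2$ has a neighborhood $N_1$ that injects admissibly into $U_1$. By compactness there are $\gamma_1,\ldots,\gamma_m\in\GL_n(\Zbb)$ and $\rho>0$ such that, for every $x\in Z\setminus N_1$, some $\gamma_i$ maps the ball of center $x$ and radius $\rho$ into $U_2$.

We modify these matrices so that they send $V$ to distinct subspaces. Choose an integer vector $v\notin V$, and an integer form $w$ that vanishes at $v$ but not on $V$, and let $\zeta(y)=y+w(y)v$. Since $\zeta^j(y)=y+jw(y)v$, the subspaces $\zeta^jV$ are pairwise distinct. By Dirichlet's approximation theorem there is an integer $l$ such that, for all $x\in\Tbb^n$ and $L\ge1$, some $j\in\{L,2L,\ldots,lL\}$ puts $\zeta^jx$ at distance less than $\rho$ from $x$. Choose $L_1,\ldots,L_m$ in turn, so large that the matrices in
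$$
\Sigma=\{\gamma_i\zeta^{jL_i}:1\le i\le m,\ 1\le j\le l\}
$$
send $V$ to pairwise distinct subspaces. Every $x\in Z\setminus N_1$ is mapped into $U_2$ by some element of $\Sigma$.

The union of the sets $Z\cap\gamma^{-1}\gamma'Z$, for $\gamma\ne\gamma'$ in $\Sigma$, is a finite union of flats of smaller dimension. By induction it has a neighborhood $N_3$ that injects admissibly into $U_3$. The set $Z\setminus(N_1\cup N_3)$ is compact, and its images under the elements of $\Sigma$ are pairwise disjoint. Hence it has an open polyhedral neighborhood $N_2$ whose images are still pairwise disjoint, and which is covered by the sets $\gamma^{-1}U_2$, for $\gamma\in\Sigma$. Map each $x\in N_2$ by the first $\gamma\in\Sigma$ such that $\gamma x\in U_2$. This is an admissible injection into $U_2$, and $N_1\cup N_2\cup N_3$ is the required neighborhood.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
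Choose nine disjoint rich subsets of $P$. Apply Lemma~\ref{embed} to the flat $\{x_1=0\}$ and to each of the first eight. We obtain $\eta=1/Q_0$ such that the strip $(0,\eta]\times[0,1)^{n-1}$ injects admissibly into each of these eight sets. Construct $Y^+$ and $H$ with this $\eta$.

The set $Y$ consists of four copies of $\Delta_\eta\times[0,1)^k$. Each copy splits into the part with $a\le\eta$, which lies in the strip, and the remaining part, which lies in the strip after exchanging $a$ and $b$. The set $R'$ has volume $0$, and by Lemma~\ref{cones} it injects admissibly into the ninth set. We thus have an admissible injection $\iota:Y^+\to P$.

There is also an admissible map $\pi_0:P\to Y$. Indeed, first reduce modulo $\Zbb^n$. By Lemma~\ref{rich}(i) and (ii), every $\GL_n(\Zbb)$-orbit in $\Tbb^n$ meets the open set $\{\abs{x_1}<\eta\}$, and by compactness finitely many matrices suffice to bring every point there. By changing the signs of $x_1$ and $x_2$ if needed, we get $0\le x_1<\eta$ and $0\le x_2\le1/2$. Then $(x_1,x_2)\in\Delta_\eta$, unless $x_1x_2=0$. The exceptional points form a polyhedral set of volume $0$, which we send into $Y$ by Lemma~\ref{cones}.

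The map that equals $\iota^{-1}$ on $\iota(Y^+)$ and $\pi_0$ elsewhere is an admissible surjection $P\to Y^+$. The theorem follows from Lemma~\ref{tower} and Theorem~\ref{core}.
\end{proof}

\begin{remark}
A polytope with rational vertices has a dilate with integer vertices. Hence (i) and (ii) of Theorem~\ref{main} hold for it as well, for a volume-preserving bijection given by finitely many rational matrices.
\end{remark}

\section{An arithmetical consequence}

For $d\ge2$, two vectors of $\Zbb^d$ lie in the same $\GL_d(\Zbb)$-orbit iff their coordinates have the same greatest common divisor. Call a bijection of $\Rbb^d$ \newword{piecewise-unimodular} if $\Rbb^d$ is the disjoint union of finitely many rational polyhedral cones, not necessarily closed, on each of which the bijection acts by a matrix in $\GL_d(\Zbb)$.

\begin{theorem}
Let $d\ge2$. There is a piecewise-unimodular bijection of $\Rbb^d$ whose orbits in $\Zbb^d$ are exactly the $\GL_d(\Zbb)$-orbits iff $d\ge3$. Moreover, no bijection of $[0,1]$ with finitely many unimodular pieces has the rational points as a single orbit.
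\end{theorem}
\begin{proof}
Let $d=n+1\ge3$, and let $F$ be given by Theorem~\ref{main} for $P=\Gamma$. The cone over $\Gamma\times\{1\}$ is spanned by a basis of $\Zbb^d$, so we may identify it with the positive orthant. The matrices of $F$ define a bijection of this cone that commutes with positive scalars, and the primitive integer vectors form one of its orbits. Now apply the construction in the proof of Lemma~\ref{tower} to the map $(y_1,\ldots,y_d)\mapsto(\abs{y_1},\ldots,\abs{y_d})$. This gives the required bijection of $\Rbb^d$.

For the two negative statements, consider the tree whose vertices are the unordered pairs $\{p,q\}$ of coprime nonnegative integers, the parent of $\{p,q\}\ne\{0,1\}$ being $\{\abs{p-q},\min(p,q)\}$. Associate the vertex $\{\abs p,\abs q\}$ to the primitive vector $(p,q)$, and to the reduced fraction $p/q\in[0,1]$. Both correspondences are onto and finite-to-one. Changes of sign and the exchange of coordinates do not move this vertex, while $(p,q)\mapsto(p+q,q)$ moves it by a distance at most $2$. These maps generate $\GL_2(\Zbb)$. So, along an orbit of a map given by finitely many matrices, the vertex moves by jumps of bounded length.

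Suppose that one orbit contains all primitive vectors, or all rationals in $[0,1]$. Then it visits every vertex, and does so finitely often. All but finitely many vertices lie in the four infinite subtrees rooted at $\{1,4\}$, $\{3,4\}$, $\{2,5\}$, $\{3,5\}$. Each half of the orbit eventually stays far from the root, and hence remains in one of these subtrees. At least two of them are then visited only finitely many times, a contradiction.
\end{proof}

\end{document}
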